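# Toric Ulrich bundles on toric surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every polarized projective toric surface, smooth or singular, carries a torus-equivariant Ulrich sheaf. Up to twist, it is the kernel of a general map between sums of rank one reflexive sheaves. Its cohomology is controlled by a weighted isoperimetric inequality for the moment polygon, and the weights come from Handelman's theorem on positive polynomials. We deduce that a smooth polarized toric surface is toric Ulrich-wild if and only if its degree is at least five. For the projective plane this proves a conjecture of Hong and Huh.

## 1. Introduction

Let $(X,H)$ be a polarized projective variety of dimension $n$. A coherent sheaf $\mathcal U$ on $X$ is *Ulrich* if
$$\mathrm H^\bullet\bigl(X,\mathcal U(-jH)\bigr)=0\qquad\text{for }1\le j\le n .$$
Such sheaves give determinantal formulas for powers of the Chow form. Eisenbud, Schreyer and Weyman [ESW] asked whether a nonzero one always exists, and Anghel [An] recently found smooth surfaces on which none does.

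On a toric variety one can ask for a *toric* Ulrich sheaf, that is, one equivariant under the dense torus. Examples include the homogeneous Ulrich bundles on Veronese varieties [ESW] and the Ulrich line bundles on scrolls and on $\mathbb P^1\times\mathbb P^1$. Hong and Huh [HH1] proved that the toric Ulrich bundles on $(\mathbb P^2,\mathcal O(d))$ form a wild category for $d=3,4$, and conjectured the same for all $d>4$. In [HH2] they determined the toric aCM representation type of polarized scrolls and transferred their Ulrich bundles to $\mathbb F_1$.

For an arbitrary toric surface, even the existence of one toric Ulrich sheaf seems to have been unknown. Casnati [Ca] constructed Ulrich bundles of rank two on a class of surfaces containing all smooth toric ones. His construction uses general points, and the Ulrich condition can be lost in a torus-fixed limit. In fact no construction of bounded rank can work, since the rank of a toric Ulrich bundle on $(\mathbb P^2,\mathcal O(d))$ is divisible by $d$; see Remark 5.6.

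This paper settles both existence and wildness for surfaces.

**Theorem 1.1.** *Let $X$ be a normal projective toric surface and $H$ an ample Cartier divisor. Then $(X,H)$ carries a nonzero toric Ulrich sheaf.*

In particular, every three-dimensional standard graded affine semigroup ring has a multigraded Ulrich module; see Corollary 5.5.

The proof starts from the acyclic sheaves of rank one studied by Thomsen [Th] and Bondal [Bo], which are indexed by the cells of a periodic line arrangement. For a general map between sums of these sheaves, the Ulrich condition becomes a perfect matching problem inside each lattice translate of the moment polygon $P$; see Proposition 3.2.

We obtain the multiplicities by integrating a functional of the form "weighted perimeter minus weighted area". The weights must be nonnegative and compactly supported, and the functional must vanish on every translate of $P$. We construct such weights in Theorem 4.2 by patching local solutions attached to the longest chords of $P$. The matching condition then follows from an isoperimetric inequality; see Proposition 5.3 and Lemma 5.4.

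Extensions between the resulting bundles and their character twists give the second result.

**Theorem 1.2.** *A smooth polarized toric surface $(X,H)$ is toric Ulrich-wild if and only if $H^2\ge5$. In particular, $(\mathbb P^2,\mathcal O(d))$ is toric Ulrich-wild for every $d\ge3$.*

Section 2 fixes notation and proves the patching principle. Section 3 gives the matching criterion, and Section 4 constructs the weights. Theorem 1.1 is proved in Section 5. Section 6 proves Theorem 1.2 and states a conjecture for higher dimensions.

## 2. Preliminaries

We work over $\mathbb C$. Let $T$ be the torus, $M=\mathbb Z^2$ its character lattice, and $u_\rho$ the primitive generators of the rays of the fan. Write
$$H=\sum_\rho c_\rho D_\rho,\qquad P=\{x\in\mathbb R^2:\langle x,u_\rho\rangle\ge-c_\rho\text{ for all }\rho\}.$$
Let $\pi:X\to\mathbb P^2$ be a finite morphism with $\pi^*\mathcal O(1)=\mathcal O(H)$. A sheaf $\mathcal U$ is Ulrich if and only if $\pi_*\mathcal U$ is trivial [ESW, Proposition 2.1]. Thus a nonzero Ulrich sheaf has positive rank, and it is locally free when $X$ is smooth.

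**Lemma 2.1.** *Suppose that a morphism $\varphi:\mathcal A\to\mathcal B$ of coherent sheaves induces isomorphisms $\mathrm H^\bullet(\mathcal A(-jH))\cong \mathrm H^\bullet(\mathcal B(-jH))$ for $j=1,2$. Then $\ker\varphi$ and $\operatorname{coker}\varphi$ are Ulrich.*

*Proof.* The complex $\pi_*\mathcal A\to\pi_*\mathcal B$ is right orthogonal to $\mathcal O(1)$ and $\mathcal O(2)$. By Beilinson's theorem it is isomorphic, in the derived category, to a sum of shifts of $\mathcal O$. Since $\pi_*$ is exact, the assertion follows. ∎

Consequently the toric Ulrich sheaves, with equivariant morphisms, form an abelian category $\mathbf{Ulr}_T(X,H)$. It is closed under extensions and its objects have finite length.

**Definition 2.2** ([HH1]). Let $X$ be smooth. Write $\mathcal E\sim_H\mathcal F$ if $\mathcal F\cong_T\mathcal E(qH)\otimes\mathbb C_\chi$ for some $q\in\mathbb Z$ and $\chi\in M$. The pair $(X,H)$ is *toric Ulrich-wild* if there is an exact $\mathbb C$-linear functor $\Theta:\operatorname{mod}\mathbb C\langle x,y\rangle\to\mathbf{Ulr}_T(X,H)$ that preserves indecomposability and satisfies $\Theta(V)\sim_H\Theta(V')\iff V\cong V'$.

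Let $\Lambda$ be the real group algebra of $\mathbb R^2$, with basis $t^z$ for $z\in\mathbb R^2$. We regard its elements as finitely supported measures. It acts on $\mathcal D=C_c^\infty(\mathbb R^2)$ by $(t^zf)(x)=f(x-z)$. For a compactly supported real measure $\nu$, put
$$\hat\nu(\xi)=\int e^{\langle x,\xi\rangle}\,d\nu(x).$$

**Definition 2.3.** For $\xi\neq0$, the measure $\nu$ is *$\xi$-positive* if its restriction to some half-plane $\{\langle x,\xi\rangle>a\}$ is a nonzero positive measure.

Equivalently, the maximum of $\langle\cdot,\xi\rangle$ is larger on the support of the positive part of $\nu$ than on the support of the negative part. This condition is open in $\xi$. It is preserved by sums, and by convolution with nonzero positive measures of compact support.

We use the following theorem of Handelman [Ha]; see also [BSTW].

**Theorem 2.4.** *Let $F$ be a real Laurent polynomial in two variables. Suppose that $F$ and its restrictions to all faces of its Newton polygon are positive on $\mathbb R_{>0}^2$. Then $QF$ has nonnegative coefficients for some nonzero Laurent polynomial $Q$ with nonnegative coefficients.*

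The next lemma is a continuous variant of the local-global principle of Einsiedler, Mouat and Tuncel [EMT].

**Lemma 2.5.** *Let $\mathcal N$ be a $\Lambda$-module of families $f=(f_i)_{i\in I}$ in $\mathcal D$, each with only finitely many distinct members. Assume that:*

1. *for every $\xi$, some $f\in\mathcal N$ has $\hat f_i(\xi)>0$ for all $i$;*
2. *for every $\xi\ne0$, some $f\in\mathcal N$ has all $f_i$ $\xi$-positive.*

*Then some $f\in\mathcal N$ has all $f_i$ nonnegative and nonzero.*

*Proof.* Call $f\in\mathcal D$ *positive at infinity* if it is $\xi$-positive for all $\xi\neq0$. In that case there are $\delta>0$ and finitely many points $x_l$ with $f(x_l)>0$ whose convex hull contains the $2\delta$-neighbourhood of $\{f<0\}$. Hence, for some $c,C>0$,
$$\hat f(\xi)\ \ge\ e^{\max_l\langle x_l,\xi\rangle}\bigl(c\,e^{-\delta|\xi|/2}-C\,e^{-\delta|\xi|}\bigr).\tag{2.1}$$

*Step 1.* Take $k$ equally spaced unit vectors $z_l$, with $k$ large. By (2) and compactness, there are $f^l\in\mathcal N$ whose members are $\xi$-positive whenever the angle between $\xi$ and $z_l$ is at most $2\pi/k$. Put $g=\sum_l t^{Rz_l}f^l$.

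For a unit vector $\xi$, one summand is supported where $\langle x,\xi\rangle\ge R\cos(\pi/k)-O(1)$. The summands with angle greater than $2\pi/k$ are supported where $\langle x,\xi\rangle\le R\cos(2\pi/k)+O(1)$. Thus every $g_i$ is positive at infinity when $R$ is large. By (2.1), there are $R_0\geq 1$ and $C'$ such that $\hat g_i(\xi)\ge e^{-C'|\xi|}$ for $|\xi|\ge R_0$.

*Step 2.* Let $S$ be a positive multiple of $t^{(1,0)}+t^{(-1,0)}+t^{(0,1)}+t^{(0,-1)}$ with $\hat S\le 1/2$ on $|\xi|\le R_0$. Choose $R_1>R_0$ such that $\hat S\ge e^{|\xi|/2}$ for $|\xi|\ge R_1$.

Transforms of elements of $\Lambda$ are dense in the continuous functions on a closed disc, by Stone–Weierstrass. So (1) and a partition of unity give $h\in\mathcal N$ with $\hat h_i>0$ on $|\xi|\le R_1$. For large $K$, every member of $h+S^Kg$ is positive at infinity and has an everywhere positive transform.

*Step 3.* Let $f$ be one of these members. Let $c_m$ be its minimum on $\varepsilon(m+[0,1]^2)$, and put $F=\sum_{m\in\mathbb Z^2}c_mt^{\varepsilon m}$. For small $\varepsilon$, all negative terms of $F$ lie in the interior of its Newton polygon.

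Estimate (2.1) holds for $\varepsilon^2\hat F$ with constants independent of $\varepsilon$, and $\varepsilon^2\hat F\to\hat f$ uniformly on compact sets. Hence $\hat F>0$ everywhere for small $\varepsilon$. Theorem 2.4 gives a nonzero $Q\in\Lambda$ with nonnegative coefficients such that
$$Qf\ \ge\ QF\,\mathbf 1_{[0,\varepsilon)^2}\ \ge\ 0 .$$
Multiply $h+S^Kg$ by the product of these finitely many $Q$. The resulting members are nonnegative, and they are nonzero because their transforms are positive. ∎

## 3. A matching criterion

The lines $\langle x,u_\rho\rangle\in\mathbb Z$ cut $\mathbb R^2$ into bounded cells. We call the open cells of dimension two *chambers* and those of dimension one *walls*. No chamber or wall contains a lattice point, and each $P+m$ with $m\in M$ is a union of closed chambers.

For a chamber or wall $c$, choose a rational point $x\in c$ and put
$$\mathcal L_c=\mathcal O_X\Bigl(\sum_\rho\lfloor\langle x,u_\rho\rangle\rfloor D_\rho\Bigr).$$
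This is an equivariant subsheaf of the sheaf of rational functions, independent of $x$. If the wall $w$ is a side of the chamber $c$, then $\mathcal L_c\subseteq\mathcal L_w$.

**Lemma 3.1.** *We have $\mathrm H^\bullet(\mathcal L_c)=0$ and $\mathrm H^i(\mathcal L_c(H))=0$ for $i>0$. The space $\mathrm H^0(\mathcal L_c(H))$ has as a basis the characters $m$ with $c\subseteq P-m$.*

*Proof.* For $j=0,1$, the divisor of $\mathcal L_c(jH)$ is the round-down of a $\mathbb Q$-divisor that is $\mathbb Q$-linearly equivalent to $jH$, hence nef. Its higher cohomology vanishes by Demazure vanishing [CLS, Theorem 9.3.5]. The character $m$ is a section exactly when $x+m\in jP$, which is impossible for $j=0$. ∎

**Proposition 3.2.** *Let $A_c$ and $B_w$ be nonnegative real numbers, indexed by chambers and walls and almost all zero. For a finite union $C$ of closed chambers, put*
$$\Phi(C)=\sum_{w\subseteq C}B_w-\sum_{c\subseteq C}A_c .$$
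*Suppose that $\sum A_c>\sum B_w$ and that, for every $m\in M$,*
$$\Phi(P+m)=0,\qquad \Phi(C)\ge0\ \text{ for all }C\subseteq P+m.\tag{3.1}$$
*Then $(X,H)$ carries a nonzero toric Ulrich sheaf.*

*Proof.* For fixed supports, the hypotheses are finitely many homogeneous linear equations and inequalities with integer coefficients. We may therefore take $A_c$ and $B_w$ to be integers. Define an equivariant map
$$\varphi:\bigoplus_c\mathcal L_c^{\oplus A_c}\longrightarrow\bigoplus_w\mathcal L_w^{\oplus B_w}.$$
Its entries are general scalar multiples of the inclusion when $w$ is a side of $c$, and zero otherwise.

By Lemma 3.1, the component of $\mathrm H^0(\varphi(H))$ of weight $m$ is the submatrix indexed by the cells in $P-m$. By (3.1) this matrix is square, and its pattern of nonzero entries satisfies Hall's marriage condition. Its determinant is therefore a nonzero polynomial in the scalars.

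Only finitely many weights occur, so for general scalars $\varphi(H)$ is an isomorphism on cohomology. So is $\varphi$, because its source and target are acyclic. By Lemma 2.1 the sheaf $(\ker\varphi)(2H)$ is Ulrich. Its rank is at least $\sum A_c-\sum B_w>0$. ∎

## 4. Positive boundary data

Orient $\partial P$ counterclockwise. Step functions on $\partial P$ have finitely many jumps and are taken to be right-continuous.

**Definition 4.1.** A *boundary datum* with values in $\Lambda$ or in $\mathcal D$ is a pair of step functions $v\mapsto\alpha_v$ and $v\mapsto\beta_v$ on $\partial P$ whose jumps satisfy
$$t^v(\alpha_{v+}-\alpha_{v-})+(\beta_{v+}-\beta_{v-})=0\qquad\text{for all }v\in\partial P .\tag{4.1}$$
A datum with values in $\mathcal D$ is *closed* if the following two vector fields on $\mathbb R^2$ vanish:
$$\oint_{\partial P}t^v\alpha_v\,dv=0,\qquad\oint_{\partial P}t^{-v}\beta_v\,dv=0 .\tag{4.2}$$
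It is *positive* if all $\alpha_v$ and $\beta_v$ are nonnegative and nonzero.

**Theorem 4.2.** *Every convex polygon has a closed positive boundary datum.*

We first construct data with values in $\Lambda$. Given one, cut $\partial P$ into oriented segments $e$ on which it is constant. Let $\Lambda$ act on chains by translation, and form the real $1$-chains
$$\gamma^+=\sum_e\alpha_e[e],\qquad\gamma^-=\sum_e\beta_e[-e],$$
where $-e$ is the image of $e$ under $x\mapsto-x$. The jumps of $\alpha$ sum to zero, as do those of $\beta$, so (4.1) shows that $\gamma^\pm$ are cycles. Their winding numbers $\omega^\pm$ are bounded functions with compact support.

The next two lemmas do not involve the lattice. They are invariant under the following changes:

- orientation-preserving linear changes of coordinates;
- translation of $P$ by $z$, with $\alpha$ replaced by $t^{-z}\alpha$;
- the change $\xi\mapsto-\xi$, with $\alpha$ and $\beta$ exchanged and each $t^z$ replaced by $t^{-z}$.

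For $\xi\neq0$ we may therefore use coordinates $(s,y)$ with $\langle\cdot,\xi\rangle=y$ and write
$$P=\{-b(y)\le s\le a(y)\},$$
where $a$ and $b$ are concave and piecewise linear. We arrange that $P$ has points with $y>0$ and that the chord length $\ell=a+b$ is maximal at $y=0$. If the maximum is attained on a nontrivial interval, we place $0$ in its interior. Finally, we take the right endpoint of this chord to be the origin and call its left endpoint $p$.

**Lemma 4.3.** *For every $\xi$ there is a datum with values in $\Lambda$ such that $\hat\alpha_v(\xi)\ge0$ and $\hat\beta_v(\xi)\ge0$ for all $v$, and $\hat\omega^\pm(\xi)<0$.*

*Proof.* Take three noncollinear points $v_1,v_2,v_3\in\partial P$ in counterclockwise order. For each cyclic permutation $(i,j,k)$, put
$$\alpha=t^{v_k}-1,\qquad\beta=t^{v_i+v_j}-1$$
on the arc from $v_i$ to $v_j$. Condition (4.1) holds.

If $\xi=0$, then $\hat\alpha_v(0)=\hat\beta_v(0)=0$. The signed areas enclosed by $\gamma^\pm$ are
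$$\tfrac12\sum\det(v_k,v_j-v_i)\quad\text{and}\quad\tfrac12\sum\det(v_i+v_j,v_i-v_j).$$
Both equal $-2$ times the area of the triangle $v_1v_2v_3$.

If $\xi\ne0$, take $v_1=p$, $v_2=0$ and $v_3$ above the chord, and put $\kappa=e^{\langle v_3,\xi\rangle}-1>0$. Then $(\hat\alpha(\xi),\hat\beta(\xi))$ equals $(\kappa,0)$ on the lower arc from $p$ to $0$, and $(0,\kappa)$ on the upper arc. Extend $\ell$ by zero. Green's formula for the form $-e^y\,ds$ gives
$$\hat\omega^\pm(\xi)=\kappa\Bigl(\int_{-\infty}^0\ell(\pm y)\,e^y\,dy-\ell(0)\Bigr)<0 .\qquad∎$$

**Lemma 4.4.** *For every $\xi\neq0$ there is a datum with values in $\Lambda$ such that each $\alpha_v$ and $\beta_v$ is zero or $\xi$-positive, and $-\omega^+$ and $-\omega^-$ are $\xi$-positive.*

*Proof.* Let $a_\pm$ and $b_\pm$ be the one-sided derivatives at $y=0$. For small $\varepsilon>0$, let $z_\pm$ and $z'_\pm$ be the points of height $\pm\varepsilon$ on the right and left sides of $P$. If the chord is the bottom edge, put $a_-=b_-=+\infty$, $z_-=0$ and $z_-'=p$.

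Let $\delta=1$ if $a_-+b_+\le0$, and $\delta=0$ otherwise. Let $\delta'=1$ if $a_++b_->0$, and $\delta'=0$ otherwise. With $q=t^p$ and $\eta=t^{(0,-\varepsilon/2)}$, define
$$\begin{aligned}
\mu_-&=\delta q^{-1},&\mu_0&=1+q,&\mu_+&=\delta'q^2+\eta,\\
\mu_-'&=(1-\delta')q,&\mu_0'&=\delta q^{-1}+1+\delta'q,&\mu_+'&=1-\delta+\eta .
\end{aligned}$$
If the chord is the bottom edge, then $\mu_-=\mu'_-=0$. We need the equations
$$\mu_-+\mu_0+t^{-z_+}\mu_+=\mu'_-+\mu'_0+t^{-z'_+}\mu'_+,\tag{4.3}$$
$$t^{z_-}\mu_-+\mu_0+\mu_+=t^{z'_-}\mu'_-+q\mu'_0+\mu'_+ .\tag{4.4}$$

The errors $E_1,E_2$ (left side minus right side) are supported in $y\le-\varepsilon$. Multiply all six elements by $1-t^{-z_+}$. Then add $t^{-z_+}E_2-E_1$ to $\mu_0$, and add $E_1-E_2$ to $\mu_+$. Now (4.3) and (4.4) hold exactly. No term in $y>-\varepsilon$ has changed, and each of the six elements is zero or $\xi$-positive.

The following table defines a datum satisfying (4.1). All its values are zero or $\xi$-positive.

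| part of $\partial P$ | $\alpha$ | $\beta$ |
|---|---|---|
| lower arc, from $z'_-$ to $z_-$ | either side of (4.3) | $0$ |
| $[z_-,0]$ | $\mu_0+t^{-z_+}\mu_+$ | $t^{z_-}\mu_-$ |
| $[0,z_+]$ | $t^{-z_+}\mu_+$ | $t^{z_-}\mu_-+\mu_0$ |
| upper arc, from $z_+$ to $z'_+$ | $0$ | either side of (4.4) |
| $[z'_+,p]$ | $t^{-z'_+}\mu'_+$ | $t^{z'_-}\mu'_-+q\mu'_0$ |
| $[p,z'_-]$ | $\mu'_0+t^{-z'_+}\mu'_+$ | $t^{z'_-}\mu'_-$ |

It remains to find the sign of $\omega^\pm$ near the top of its support.

*Case 1: the maximum of $\ell$ is attained only at $0$.* Then $a_-+b_->0>a_++b_+$. Suppose first that the chord is not the bottom edge.

In the half-plane $y>-\varepsilon/2$, each of $\gamma^\pm$ is a sum of paths that rise along a segment to a point $ip$ and descend along another segment. Call the slope $ds/dy$ of the rising segment minus that of the descending segment the *opening* of the path. A path with positive opening has winding number $-1$ on the wedge below it, and a path with zero opening contributes nothing. The table above gives these openings.

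| apex | $\gamma^+$ | $\gamma^-$ |
|---|---|---|
| $-p$ | no path | $-(a_-+b_+)$, present only if $\delta=1$ |
| $0$ | $a_-+b_-$ if $\delta=1$; $\ a_-+b_+$ if $\delta=0$ | $-(a_++b_+)$ |
| $p$ | $a_-+b_-$ | $-(a_++b_+)$ if $\delta'=1$; $\ -(a_++b_-)$ if $\delta'=0$ |
| $2p$ | $a_++b_-$, present only if $\delta'=1$ | no path |

By the choice of $\delta$ and $\delta'$, all openings are nonnegative, and each column contains a positive one. Hence $-\omega^\pm$ are $\xi$-positive.

If the chord is the bottom edge, the column for $\gamma^-$ remains valid. In the same half-plane, $\gamma^+$ rises to $2p$, runs to the right as far as $0$, and descends. Thus $\omega^+=-1$ just below $[2p,0]$, and $\omega^+=0$ elsewhere at those heights.

*Case 2: $\ell$ is constant near $0$.* The four segments in the first table are parallel, and $P$ lies between the two lines containing them. Compute winding numbers with upward rays in this common direction, so that the four segments do not contribute. We obtain $\omega^+=-\alpha_{\rm low}\mathbf 1_S$, where $\alpha_{\rm low}$ is the value on the lower arc and $S$ is the half-strip below that arc.

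Since $\alpha_{\rm low}$ is $\xi$-positive and $S$ is bounded above, $-\omega^+$ is $\xi$-positive. The same argument applies to $\omega^-$, using the value of $\beta$ on the upper arc. ∎

*Proof of Theorem 4.2.* Fix a nonnegative nonzero $\psi\in\mathcal D$. To a datum with values in $\Lambda$ we associate
$$\tilde\alpha_v=(\alpha_v\mathbf 1_P-\omega^+)*\mathbf 1_{-P}*\psi,\qquad
\tilde\beta_v=(\beta_v\mathbf 1_{-P}-\omega^-)*\mathbf 1_P*\psi .$$
This pair satisfies (4.1), because the terms involving $\omega^\pm$ do not depend on $v$.

For $f\in\mathcal D$, Green's formula identifies $\oint t^v\alpha_vf\,dv$ and $\oint t^vf\,dv$ with the rotated gradients of $\omega^+*f$ and $\mathbf 1_P*f$. The two contributions to $\oint t^v\tilde\alpha_v\,dv$ therefore cancel. The same holds for $\tilde\beta$, so the new datum is closed.

Lemmas 4.3 and 4.4 now show that the $\Lambda$-module of closed data satisfies both hypotheses of Lemma 2.5. That lemma gives a positive element. ∎

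## 5. Toric Ulrich sheaves

Fix a closed positive datum and a base point $v_*\in\partial P$. Put
$$r_v=t^v\alpha_v+\beta_v,\qquad g=r_{v_*},\qquad W_v=\int_{v_*}^vt^u\alpha_u\,du .$$
The functions $r_v$ are nonnegative, and they depend continuously on $v$ by (4.1). The vector fields $W_v$ are well defined by (4.2). Differentiating along $\partial P$ gives
$$\operatorname{div}W_v=g-r_v .\tag{5.1}$$

For a unit vector $n$, let $\sigma(x,n)=\max_v\langle W_v(x),n\rangle$. This is nonnegative because $W_{v_*}=0$. Since $\alpha\ge0$, the maximum is attained at every $v$ where $n$ is an outer normal of $P$. For a polygonal region $C$ with outer unit normal $n$, define
$$\Phi(C)=\int_{\partial C}\sigma(x,n)-\int_Cg .\tag{5.2}$$

We extend $\Phi$ to virtual polygons. Let $n_1,\dots,n_N$ be the distinct vectors $\pm u_\rho/|u_\rho|$ in counterclockwise order, and let $\tau_j$ be $n_j$ rotated by $+\pi/2$. For $h\in\mathbb R^N$ and a compact set $K$, put
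$$\Delta(h)=\{x:\langle x,n_j\rangle\le h_j\text{ for all }j\},\qquad h(K)_j=\max_{x\in K}\langle x,n_j\rangle .$$
Let $x_j(h)$ be the intersection of the lines $\langle x,n_j\rangle=h_j$ and $\langle x,n_{j+1}\rangle=h_{j+1}$, and write $x_j-x_{j-1}=\ell_j(h)\tau_j$.

The linear form $\ell_j$ involves only $h_{j-1},h_j,h_{j+1}$, and it increases with $h_{j\pm1}$. We always have $\ell_j(h(K))\ge0$. Conversely, if all $\ell_j(h)\ge0$, then $h=h(\Delta(h))$.

Let $v_j=x_j(h(P))$, which is a vertex of $P$. Choose a $1$-form $G$ with $dG=g\,\mathrm{vol}$, and put
$$\vartheta_j=\det(W_{v_j},dx)-G,\qquad \Phi(h)=\sum_j\int_{x_{j-1}(h)}^{x_j(h)}\vartheta_j .$$
If $h=h(C)$ and $C=\Delta(h)$ has nonempty interior, then $\Phi(h)=\Phi(C)$. The function $\Phi_h(z)=\Phi(h+h(z))$ belongs to $\mathcal D$.

**Lemma 5.1.**

1. *If $\ell_j(h)\le0$, then $\partial\Phi/\partial h_j\ge0$.*
2. *If $\ell_j(h)\ge\ell_j(h(P))$, then $\partial\Phi/\partial h_j\le0$.*
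3. *For every $z\in\mathbb R^2$ we have $\Phi(h(z))=\Phi(h(P+z))=0$.*

*Proof.* Put
$$a_j=\int_{v_{j-1}}^{v_j}t^u\alpha_u\,|du|\ \ge0,\qquad b_j=\int_{v_{j-1}}^{v_j}t^{-u}\beta_u\,|du|\ \ge0 .$$
Then $\vartheta_{j-1}=\vartheta_j+a_j\langle n_j,dx\rangle$, and $d\vartheta_j=-r_{v_j}\mathrm{vol}$ by (5.1).

Varying $h_j$ moves $x_{j-1}$ parallel to $\tau_{j-1}$. It moves $x_j$ parallel to $\tau_{j+1}$, a direction on which $\vartheta_j$ and $\vartheta_{j+1}$ agree. Stokes' formula on the region swept out by the $j$-th edge gives
$$\frac{\partial\Phi}{\partial h_j}=a_j(x_{j-1})-\int_0^{\ell_j(h)}r_{v_j}(x_{j-1}+s\tau_j)\,ds .\tag{5.3}$$
This proves (1).

If $v$ precedes $v'$ on an edge of $P$, then
$$\int_v^{v'}t^{-u}r_{v'}\,|du|=\int_v^{v'}\bigl(t^{u-v}\alpha_u+t^{-u}\beta_u\bigr)|du| .$$
Indeed, both sides are continuous in $v'$, vanish at $v'=v$, and have derivative $t^{v'-v}\alpha_{v'}+t^{-v'}\beta_{v'}$ away from the jumps. Therefore, when $\ell_j(h)=\ell_j(h(P))$, the right side of (5.3) equals $-b_j(x_{j-1}-v_{j-1})\le0$. For fixed $x_{j-1}$ it is nonincreasing in $\ell_j(h)$. This proves (2).

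It also shows that the gradient of $z\mapsto\Phi(h(P+z))$ is $-\sum_jb_j(z)n_j$, which vanishes by (4.2). This function has compact support, so it is zero. The equality $\Phi(h(z))=0$ is clear. ∎

**Lemma 5.2.** *If $\Delta(h)$ or $\Delta(h(P)-h)$ is a point or a segment, then $\Phi_h\ge0$.*

*Proof.* Let $\Psi(h)$ denote either $\Phi(h)$ or $\Phi(h(P)-h)$. By Lemma 5.1, in both cases $\Psi(h(z))=0$, and $\partial\Psi/\partial h_j\ge0$ wherever $\ell_j\le0$. The hypothesis is invariant under translation. So it suffices to prove $\Psi(h)\ge0$ when $K=\Delta(h)$ is a point or a segment.

Among the $h'$ with $h(K)\le h'\le h$ and $\Psi(h')\le\Psi(h)$, choose one minimizing $\sum h'_j$. If $\ell_j(h')<0$, then $h'_j>h(K)_j$, since otherwise $\ell_j(h')\ge\ell_j(h(K))\ge0$. We could then decrease $h'_j$ without increasing $\Psi$, a contradiction. Hence all $\ell_j(h')\geq 0$, and $h'=h(\Delta(h'))=h(K)$.

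Now $K=z+[0,s\tau]$, where $s\ge0$ and $\tau$ is one of the $\tau_j$. The vector $f=h([0,\tau])$ has nonnegative entries, and $\ell_j(f)=0$ whenever $f_j>0$. Thus $\Psi(h(z)+sf)$ is nondecreasing in $s$. It follows that $\Psi(h)\ge\Psi(h(K))\ge0$. ∎

**Proposition 5.3.** *Suppose that $C=\Delta(h)\subseteq P$ has nonempty interior and $h=h(C)$. Then $\lambda*\Phi_h\ge0$ for some nonzero positive measure $\lambda$ of compact support.*

*Proof.* Put $\tau=\tau_1$ and $f=h([0,\tau])$. Let $s_0$ be the least $s$ with $\Delta(h+sf)\neq\emptyset$, and let $s_1$ be the greatest $s$ with $\Delta(h(P)-h-sf)\ne\emptyset$. These exist because the polygons involved are compact and $\Delta(h'-sf)+[0,s\tau]\subseteq\Delta(h')$ for $s\ge0$.

We have $s_0<0\le s_1$. By extremality, the two resulting polygons have empty interior. Lemma 5.2 gives $\Phi_{h+s_0f}\ge0$ and $\Phi_{h+s_1f}\ge0$.

Adding $sf$ to $h$ translates one chain of vertices by $s\tau$ and fixes the other. The two edges joining these chains are parallel to $\tau$, and the integral over each is a difference of values of a primitive at its endpoints. Hence there are smooth functions $F_0,F_1$ with
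$$\Phi_{h+sf}(z)=F_0(z)+F_1(z+s\tau)\qquad\text{for all }s,z .\tag{5.4}$$
Let $\lambda_{a,b}=\int_a^bt^{-s\tau}ds$, so that $\partial_\tau\lambda_{a,b}=t^{-b\tau}-t^{-a\tau}$. Then
$$\lambda_{s_0,s_1}*\Phi_h=\lambda_{0,s_1}*\Phi_{h+s_0f}+\lambda_{s_0,0}*\Phi_{h+s_1f}.$$
Indeed, both sides have compact support, and by (5.4) they have the same derivative in the direction $\tau$. The right side is nonnegative. ∎

**Lemma 5.4.** *Let $C$ be a connected finite union of closed chambers, and let $\widehat C=\Delta(h(C))$. Then $\Phi(C)\ge\Phi(\widehat C)$.*

*Proof.* Choose a point of $C$ on each of the $N$ supporting lines. These points divide $\partial\widehat C$ into arcs, each contained in two consecutive supporting lines.

Let $D$ be a component of $\operatorname{int}\widehat C\setminus C$. Its boundary shares segments with at most one of these arcs. Otherwise a path through $D$ joining two arcs would separate two of the chosen points, although $C$ is connected.

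So there is a $j$ such that the outer normal $n$ of $D$ is $n_j$ or $n_{j+1}$ along $\partial D\cap\partial\widehat C$. There $\sigma(x,n)=\langle W_{v_j},n\rangle$, while $\sigma(x,-n)\ge-\langle W_{v_j},n\rangle$ everywhere. The contribution of $D$ to $\Phi(C)-\Phi(\widehat C)$ is
$$\int_{\partial D\setminus\partial\widehat C}\sigma(x,-n)-\int_{\partial D\cap\partial\widehat C}\sigma(x,n)+\int_Dg\ \ge\ \int_D\bigl(g-\operatorname{div}W_{v_j}\bigr)=\int_Dr_{v_j}\ \ge0 .\qquad∎$$

*Proof of Theorem 1.1.* Take the datum given by Theorem 4.2. Convolving it with a nonzero positive measure of compact support gives another closed positive datum, and convolves every $\Phi_h$ with that measure.

There are only finitely many connected unions $C$ of closed chambers in $P$. Convolve the datum with all the measures that Proposition 5.3 provides for the polygons $\widehat C\subseteq P$. By Lemma 5.4 we then have
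$$\Phi(C+m)\ge\Phi_{h(C)}(m)\ge0\qquad\text{for all }m\in M .$$
Since $\Phi$ is additive over connected components, it is nonnegative on every union of closed chambers in $P+m$. Moreover $\Phi(P+m)=0$ by Lemma 5.1.

For a chamber $c$ with outer normal $n$, and a wall $w$ with normals $\pm n$, put
$$A_c=\int_{\partial c}\sigma(x,-n)+\int_cg,\qquad B_w=\int_w\bigl(\sigma(x,n)+\sigma(x,-n)\bigr).$$
These numbers are nonnegative and almost all zero. In $\sum_{w\subseteq C}B_w-\sum_{c\subseteq C}A_c$ the interior walls cancel, leaving exactly (5.2). Finally, $\sum A_c-\sum B_w=\int g>0$. Proposition 3.2 applies. ∎

**Corollary 5.5.** *Every standard graded affine semigroup ring of dimension three over $\mathbb C$, normal or not, has a nonzero $\mathbb Z^3$-graded Ulrich module.*

*Proof.* Let $X$ be the normalization of $\operatorname{Proj}R$, let $H$ be the pullback of $\mathcal O(1)$, and let $\mathcal U$ be given by Theorem 1.1. Define $\pi$ by a linear system of parameters of $R$. Since $\pi_*\mathcal U$ is trivial, the $\mathbb Z^3$-graded module $\bigoplus_j\mathrm H^0(\mathcal U(jH))$ is free over the parameter ring, with generators in degree zero. ∎

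**Remark 5.6.** The rank cannot be bounded independently of $H$. Let $\mathcal U$ be toric Ulrich on $(\mathbb P^2,\mathcal O(d))$, with character $U_i$ at the $i$-th fixed point. Equivariant localization gives
$$\sum_{i=0}^2\frac{U_i\,x_i^{-kd}}{\prod_{j\ne i}(1-x_j/x_i)}=0\qquad\text{for }k=1,2 .$$
Hence, up to signs and monomials, $U_i=E\,(x_j^d-x_l^d)/(x_j-x_l)$ for $\{i,j,l\}=\{0,1,2\}$ and a single rational function $E$. The three quotients are pairwise coprime, so $E$ is a Laurent polynomial over $\mathbb Z$. Evaluating at $(1,1,1)$ shows that $d$ divides the rank.

## 6. Toric Ulrich-wildness

From now on $X$ is smooth. The following lemma adapts the extension method of [FPL] and the covering quivers of [HH2]. The two lists in it may overlap.

**Lemma 6.1.** *Let $\mathcal A_1,\dots,\mathcal A_k$ and $\mathcal B_1,\dots,\mathcal B_l$ be simple objects of $\mathbf{Ulr}_T(X,H)$, with no two members of the same list differing by a character. If*
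$$e:=\sum_{i,j}\dim\operatorname{Ext}^1_X(\mathcal B_j,\mathcal A_i)>k+l,$$
*then $(X,H)$ is toric Ulrich-wild.*

*Proof.* A nonzero toric bundle is not isomorphic to a nontrivial character twist of itself, as its weights at a fixed point show. Form a bipartite quiver with sources $\mathcal B_j\otimes\mathbb C_\chi$ and sinks $\mathcal A_i\otimes\mathbb C_\chi$, for $\chi\in[1,L]^2\cap M$. Its arrows are bases of the equivariant $\operatorname{Ext}^1$ groups.

This quiver has $(k+l)L^2$ vertices and $eL^2-O(L)$ arrows. For large $L$, some connected component $Q$ has more arrows than vertices. It is neither Dynkin nor Euclidean, and hence is strictly wild [SS, Chapters XVIII–XIX]. That is, there is an exact fully faithful functor $\Gamma:\operatorname{mod}\mathbb C\langle x,y\rangle\to\operatorname{Rep}Q$, given by a bimodule that is free of finite rank over $\mathbb C\langle x,y\rangle$.

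In particular $\underline{\dim}\,\Gamma(V)=(\dim V)\,\mathbf d$ for a fixed vector $\mathbf d$. No $\Gamma(V)$ has a simple direct summand. Such a summand would lie in the image of $\Gamma$, so $\mathbf d$ would be a unit vector and all one-dimensional modules would have isomorphic images.

Represent each arrow $\eta$ by an invariant Čech cocycle $z_\eta$. For $R\in\operatorname{Rep}Q$, the cocycle $\sum z_\eta\otimes R(\eta)$ defines an equivariant extension
$$0\to\bigoplus_{\text{sinks }\mathcal A}\mathcal A\otimes R_{\mathcal A}\to\mathcal E_R\to\bigoplus_{\text{sources }\mathcal B}\mathcal B\otimes R_{\mathcal B}\to0 .$$
This gives an exact functor from $\operatorname{Rep}Q$ to $\mathbf{Ulr}_T(X,H)$.

Suppose that $R$ has no simple summand. Then the left term is the socle of $\mathcal E_R$, because any further simple subobject would give a nonzero vector at a source killed by all arrows. For two such representations, a morphism $\mathcal E_R\to\mathcal E_{R'}$ therefore induces maps on the outer terms. By Schur's lemma and the compatibility of extension classes, these maps form a morphism $R\to R'$.

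This assignment respects composition, and an endomorphism inducing zero has square zero. Hence $\Theta(V)=\mathcal E_{\Gamma(V)}$ preserves indecomposability and reflects isomorphism classes.

Finally, suppose that $\Theta(V')\cong_T\Theta(V)(qH)\otimes\mathbb C_\chi$ with $V\neq0$. The Hilbert polynomials of $\Theta(V)$ and $\Theta(V')$ both have roots $-1,-2$, so $q=0$. Comparing ranks gives $\dim V=\dim V'$. The two bundles then have the same composition factors, and hence the same weights at a fixed point. This forces $\chi=0$, so $V\cong V'$. ∎

*Proof of Theorem 1.2.* Write $K=K_X$.

*Suppose that $H^2\ge K^2$.* By Theorem 1.1 there is a simple object $\mathcal S$ of $\mathbf{Ulr}_T(X,H)$, say of rank $r$. By Serre duality, $\mathcal S'=\mathcal S^\vee(K+3H)$ is another simple object. The bundle $\mathcal E=\mathcal S\oplus\mathcal S'$ has rank $2r$ and $c_1(\mathcal E)=r(K+3H)$. As in [Ca, Section 5], Riemann–Roch and $\chi(\mathcal E(-H))=0$ give
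$$\chi(\mathcal E,\mathcal E)=-r^2(H^2-K^2+4).$$
Therefore
$$\dim\operatorname{Ext}^1(\mathcal E,\mathcal E)\ge\dim\operatorname{End}\mathcal E+4r^2 .$$

If $\mathcal S'$ is not a character twist of $\mathcal S$, the right side is at least $6$. Lemma 6.1 then applies with both lists equal to $\{\mathcal S,\mathcal S'\}$. Otherwise $\dim\operatorname{Ext}^1(\mathcal S,\mathcal S)\ge1+r^2$. This forces $r\ge2$, because $\mathrm H^1(\mathcal O_X)=0$, and the lemma applies with both lists equal to $\{\mathcal S\}$.

*Suppose that $H^2<K^2$.* The Hodge index theorem gives $(K\cdot H)^2\ge K^2H^2>(H^2)^2$. Since $K\cdot H<0$, the sectional genus is zero. Thus $(X,H)$ is $(\mathbb P^2,\mathcal O(1))$, $(\mathbb P^2,\mathcal O(2))$ or a rational normal scroll.

On a scroll of degree $d$ with fibre class $F$, the line bundles $\mathcal A=\mathcal O(H-F)$ and $\mathcal B=\mathcal O((d-1)F)$ are Ulrich, and
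$$\dim\operatorname{Ext}^1(\mathcal B,\mathcal A)=h^1(\mathcal O(H-dF))=d-2 .$$
Lemma 6.1 applies when $d\ge5$. This proves wildness whenever $H^2\ge5$.

*Conversely, let $H^2\le4$.* By Pick's formula, $P$ has at most $H^2+2\le6$ edges, so Noether's formula gives $K^2\ge6>H^2$. Hence $(X,H)$ is $(\mathbb P^2,\mathcal O(1))$, $(\mathbb P^2,\mathcal O(2))$ or a scroll of degree at most four.

These surfaces have at most countably many indecomposable toric aCM bundles up to $\sim_H$, by [HH1, Theorem 1.1] and [HH2, Theorem 1.1]. The algebra $\mathbb C\langle x,y\rangle$ has uncountably many one-dimensional modules, so none of them is toric Ulrich-wild. ∎

**Conjecture 6.2.** *Every polarized projective toric variety carries a nonzero toric Ulrich sheaf.*

**Remark 6.3.** If $\mathcal U_i$ is toric Ulrich on $(X_i,H_i)$ for $i=1,2$, then $\mathcal U_1\boxtimes\mathcal U_2((\dim X_1)H_2)$ is toric Ulrich on the product. The conjecture thus holds for all products of toric surfaces and projective spaces. The present argument does not prove it in general. A surface imposes two vanishing conditions, and the sheaves $\mathcal L_c$ satisfy one of them automatically, which leaves a single matching problem.
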